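# Fractional Dimension in Complexity Classes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Resource-bounded dimension, unlike resource-bounded measure, can give a class that is closed under finite variations a size strictly between 0 and 1. We ask whether this freedom survives the much stronger closure properties of actual complexity classes. Three theorems are proven.

1. If subexponentially hard one-way functions exist, then for all $\Delta^0_2$ reals $0\le\alpha\le\beta\le1$ some polynomial-time Turing degree has dimension $\alpha$ and strong dimension $\beta$ in EXP. The known zero-one laws for strong dimension therefore have no analog for polynomial-time reductions in EXP.

2. For every real $0\le\alpha\le1$ there is an oracle relative to which NP has dimension exactly $\alpha$ in EXP. In particular, no relativizing argument derives the measure hypothesis from the dimension hypothesis.

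3. Unconditionally, every class closed under a very weak nonuniform reducibility has dimension 0 or 1 in E and in EXP. This applies to P/poly and the other standard circuit classes.

## 1 Introduction

Lutz [17] introduced resource-bounded dimension partly to escape a zero-one law. A measurable class that is closed under finite variations has resource-bounded measure 0 or 1, but its dimension may lie anywhere in between. His examples, $\mathrm{FREQ}(\le\alpha)$ in E and $\mathrm{SIZE}(\alpha 2^n/n)$ in ESPACE, owe their fractional dimensions to a counting parameter in their definitions. Classes such as NP and P/poly have no such parameter, and they are closed under powerful operations. Can classes of this kind be fractals? The question bears directly on the *dimension hypothesis* $\dim(\mathrm{NP}\mid\mathrm{EXP})>0$. This has been studied [11, 18] as a weakening of the *measure hypothesis*, which says that NP does not have measure 0 in EXP.

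Closure under many-one reductions is no obstacle. Ambos-Spies, Merkle, Reimann, and Stephan [1] found many-one degrees of fractional dimension in E. Athreya, Hitchcock, Lutz, and Mayordomo [2] showed that the dimension and strong dimension of such a degree can be any $\Delta^0_2$ reals $\alpha\le\beta$ in $[0,1]$.

A Turing reduction, however, can combine many bits into one and so act as a randomness extractor. In computability theory, Miller [19] constructed a Turing degree of constructive dimension $1/2$, but the strong dimension of a Turing degree is always 0 or 1 (see [4]). Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang [7] proved that the strong dimensions of $\mathrm{E}/O(1)$ and E/poly in ESPACE are each 0 or 1. Doty [6] extracted time-bounded dimension using reductions as powerful as the gales that define it. None of these results decides what polynomial-time reductions can do in exponential time.

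In this paper we answer the question for three kinds of classes. Our main theorem, proven in section 3, assumes that subexponentially hard one-way functions exist. For all $\Delta^0_2$ reals $0\le\alpha\le\beta\le1$ it gives a language $A\in\mathrm{EXP}$ with

$$\dim(\mathrm{P}^A\mid\mathrm{EXP})=\alpha\quad\text{and}\quad\mathrm{Dim}(\mathrm{P}^A\mid\mathrm{EXP})=\beta,$$

and the same holds for the Turing degree of $A$. Both dimensions can thus be $1/2$, which is impossible in computability theory.

The language $A$ is a succession of pseudorandom blocks. Some have long keys, and others have keys short enough to guess. We alter a sparse set of bits so that any reduction whose output still depends on the unbuilt part of $A$ is made to spell out the keys of the part already built. A gale reading this output learns every block before the last one on which the output depends. Combining blocks therefore gains nothing.

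In section 4 we show that for every real $\alpha\in[0,1]$ there is an oracle $O$ with

$$\dim(\mathrm{NP}^O\mid\mathrm{EXP}^O)=\alpha .$$

The mechanism here is monotonicity. A nondeterministic machine cannot be balanced at several different densities of witnesses.

In section 5 we show that a linear amount of advice restores the zero-one law. With no hypothesis,

$$\dim(\mathrm{P/poly}\mid\mathrm{EXP})\in\{0,1\}.$$

Our first theorem is conditional, and we do not know whether its hypothesis can be removed. The second is relativized. We do not determine the unrelativized dimension of NP.

## 2 Preliminaries

Our notation follows [17]. Languages are identified with their characteristic sequences, and $A\upharpoonright N$ consists of the first $N$ bits of $A$. Logarithms are base 2, and $\mathcal H$ is the binary entropy function. A real is $\Delta^0_2$ if it is the limit of a computable sequence of rationals. We write $\deg_{\mathrm T}(A)$ for the polynomial-time Turing degree of $A$.

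The resource bound $\Delta$ is either p (polynomial time) or $\mathrm p_2$ (quasipolynomial time), with $R(\mathrm p)=\mathrm E$ and $R(\mathrm p_2)=\mathrm{EXP}$. Thus a function in $\mathrm p_2$ may spend time $2^{n^{O(1)}}$ on a prefix that ends among the strings of length $n$.

An *$s$-gale* is a nonnegative function with $d(w)=2^{-s}[d(w0)+d(w1)]$. The dimension $\dim_\Delta(X)$ is the infimum of all $s$ for which some $\Delta$-computable $s$-gale is unbounded on every element of $X$. The strong dimension $\mathrm{Dim}_\Delta(X)$ requires the gale to tend to infinity instead. We write $\dim(X\mid R(\Delta))=\dim_\Delta(X\cap R(\Delta))$, and similarly for Dim.

**Definition.** A *predictor* $\pi$ assigns to each string $w$ positive rationals $\pi(w,0)$ and $\pi(w,1)$ with sum 1. Its *loss* on a bit $b$ following $w$ is $\log(1/\pi(w,b))$. Losses on several bits are added, and $L_\pi(w)$ is the total loss on $w$.

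The correspondence $d(w)=2^{s|w|-L_\pi(w)}$ gives the following characterization, which relativizes.

**Lemma 2.1** ([12, 2]). *For nonempty $X$,*

$$\dim_\Delta(X)=\inf_{\pi\in\Delta}\ \sup_{A\in X}\ \liminf_{N\to\infty}\frac{L_\pi(A\upharpoonright N)}{N},$$

*and the same holds for $\mathrm{Dim}_\Delta(X)$ with $\limsup$ in place of $\liminf$.*

We often specify a predictor on an interval of positions by a probability distribution for the bits there. This distribution may depend on the earlier bits. The loss is then the logarithm of the reciprocal of the probability. An equal mixture of two distributions loses at most 1 more than either of them.

Given a list $\mathcal L$ of strings of length $l$ and $0<\theta<1/2$, the *$\theta$-noisy distribution* of $\mathcal L$ picks a uniform element and flips each bit independently with probability $\theta$. On a string within Hamming distance $\theta l$ of some element, its loss is at most

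$$\log|\mathcal L|+\mathcal H(\theta)\,l. \tag{2.1}$$

## 3 Dimension and Turing Degrees in Exponential Time

Throughout this section we assume that *subexponentially hard one-way functions exist*. That is, there are $\varepsilon>0$ and a polynomial-time function that, for all large $n$, no circuit of size $2^{n^\varepsilon}$ inverts with probability greater than $2^{-n^\varepsilon}$ on a random $n$-bit input.

By [10, 8] there are then an integer $c$ and a polynomial-time Boolean function $F(K,z)$, defined for all strings $z$, with the following property. For all large $s$, if $K$ is uniform in $\{0,1\}^{s^c}$, then no oracle circuit of size $2^s$ distinguishes $F(K,\cdot)$ from a uniformly random function with advantage greater than $2^{-s}$. We call $K$ a *key of strength $s$*.

Fix $\Delta^0_2$ reals $0\le\alpha\le\beta\le1$, with algorithms listing dyadic rationals in $[0,1]$ that converge to them. Given $m$, run the algorithm for $\alpha$ if $\log^*m$ is even and the algorithm for $\beta$ otherwise. Let $p_m$ be the last number listed within $\log^*m$ steps, or 0 if there is none.

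**Notation.** Let $\ell(n)=\lceil\log n\rceil$ and

$$t(n)=2^{\ell(n)^2},\qquad J(n)=2^{\ell(n)^3},\qquad V(n)=2^{\ell(n)^7},\qquad Q(n)=2^{\ell(n)^8}.$$

Fix $m_0$ such that $\ell(n)^7\le n$ for all $n\ge m_0$. For $n\ge m_0$, divide $\{0,1\}^n$ into $J(n)$ equal intervals, called *blocks*, and also into $V(n)$ equal intervals, called *windows*. Let $D_1,D_2,\ldots$ be all the blocks in order.

Let $M_1,M_2,\ldots$ enumerate the oracle machines, each stopped after $t(|x|)$ steps on input $x$. Every language in $\mathrm P^A$ agrees with some $M_e^A$ on all long inputs.

A *state* is a partial function $\sigma$ from strings to bits. For a total function $G$, the oracle $\sigma\triangleright G$ follows $\sigma$ where $\sigma$ is defined and $G$ elsewhere. To *record* a computation is to add its queries and their answers to the state.

**Construction.** The initial state $\sigma_0$ is 0 on strings shorter than $m_0$ and is undefined elsewhere. Step $j$ treats $D_j$, and *stage $m$* consists of the steps for blocks of length $m$.

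Step $j$ of stage $m$ uses a *long key* $K_j$ of strength $m$ and a *short key* $\kappa_j$ of strength $\ell(m)^{17}$. Its *message* is

$$\mu_j=K_1\kappa_1\cdots K_{j-1}\kappa_{j-1}K_j.$$

Every "random" choice in the step, including each random function, is read from its own part of the table $F(\kappa_j,\cdot)$. The addresses used do not depend on the state.

A *task* is a pair $(e,n)$ with $e\le m$ and $m_0\le n\le m$. A *round* is a sequence of *probes* in a fixed order. For each task $(e,n)$, window $W\subseteq\{0,1\}^n$, and index $i<|\mu_j|$, there are $m^{12}$ probes labeled $(e,W,i)$. Each picks a random $x\in W$ and records one computation of $M_e$ on $x$.

The step picks a random function $G_j$ and proceeds in four phases, with $\sigma$ denoting the current state.

1. *Inspect.* For each task $(e,n)$, pick $m^5$ random inputs of length $n$ and record the computations of $M_e$ on them with oracle $\sigma\triangleright G_j$. The block $D_j$ is *marked* if one of these computations queries it.

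2. *Fill.* Toss a coin $c_j$ that is 1 with probability $p_m$. The block is *live* if it is unmarked and $c_j=1$. Extend $\sigma$ to all of $D_j$, using $F(K_j,\cdot)$ if the block is live and $G_j$ otherwise.

3. *Wait.* Pick a random $r\in\{0,\ldots,Q(m)-1\}$. Perform $r$ rounds in which every probe uses the oracle $\sigma\triangleright G_j$.

4. *Transmit.* Perform one more round. Each probe, labeled $(e,W,i)$, picks a random *pad bit* $z$ and two new random functions $G',G''$. Its *target* is $b=z\oplus\mu_j[i]$. It runs $M_e$ on its input with both $\sigma\triangleright G'$ and $\sigma\triangleright G''$. If the outputs differ, it records the computation with output $b$. Otherwise it records the first computation.

Let $\sigma_j^-$ and $\sigma_j$ be the states after phases 3 and 4, and let $A=\bigcup_j\sigma_j$. The following is clear from the parameters, since a filled block can be represented by its key.

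**Observation 3.1.** *Given the keys, the construction through stage $m$ can be simulated in time $2^{O(\ell(m)^8)}$. The recorded computations through that stage involve $2^{O(\ell(m)^8)}$ strings.*

We first analyze random keys. Fix $n$, and fix arbitrary keys for the stages before $n$. Call a step *active* if it belongs to one of the stages $n,\ldots,t(n)$. Writing $\ell=\ell(n)$, the number of active steps is at most

$$t(n)J(t(n))=2^{\ell^2+\ell^6}. \tag{3.1}$$

In the *real experiment*, the keys of the active steps are uniformly random. In the *ideal experiment*, the functions $F(K_j,\cdot)$ and $F(\kappa_j,\cdot)$ of the active steps are replaced by independent random functions, and each target is simply its pad bit.

A *test* may examine the states, marks, coins, probe inputs, recorded outputs, targets, and functions $G_j$. It is not given the keys or the pad bits. All estimates below are for large $n$ and are uniform in the earlier keys.

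**Lemma 3.2.** *A randomized test running in time $2^{O(\ell^{16})}$ distinguishes the two experiments with advantage at most $n^{-2}$.*

***Proof:*** Make the active steps ideal one at a time, from last to first. When step $j$ is reached, no later message is used. The key $\kappa_j$ therefore occurs only through $F(\kappa_j,\cdot)$, which we replace by a random function.

The targets of step $j$ are now uniform and independent of the keys and of the other choices. We may thus replace them by the pad bits without changing what the test sees. Now $K_j$ occurs only through $F(K_j,\cdot)$, which we also replace.

By Observation 3.1, each hybrid and the test can be simulated by a circuit of size $2^{O(\ell^{16})}$. Each replacement therefore costs at most $2^{-\ell^{17}}$, and (3.1) finishes the proof. □

In the ideal experiment, let $G_j^*$ be $G_j$, except that on a live block $D_j$ it takes the values of the function that replaced $F(K_j,\cdot)$. The *history* at any moment consists of everything chosen so far, other than unread values of the random functions. For a machine $M_e$ and a window $W$, put

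$$f_\sigma(x)=\Pr_G[M_e^{\sigma\triangleright G}(x)=1],\qquad v(\sigma,W)=\frac1{|W|}\sum_{x\in W}2f_\sigma(x)(1-f_\sigma(x)).$$

Thus $v(\sigma,W)$ is the probability that two independent random extensions of $\sigma$ give different outputs on a random element of $W$.

**Lemma 3.3.** *The following hold in the ideal experiment.*

1. *The functions $G_j^*$ are uniform. They, the coins, and the remaining choices (inputs, numbers $r$, targets, and functions $G',G''$) are mutually independent. The states and marks are determined by these data without the coins, and $\sigma_{j-1}\triangleright G_j^*=\sigma_j^-\triangleright G_j^*$.*

2. *Given the history, each fill and each recorded computation is distributed as if it used $\sigma\triangleright G$ for a fresh uniform $G$. Hence $f_\sigma$ is a martingale, and, given the history, $A$ is a uniform extension of the current state on strings of length at most $t(n)$.*

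3. *Given the history, a transmitting probe labeled $(e,W,i)$ records its target as output with probability $(1+v(\sigma,W))/2$.*

***Proof:*** Whether an inspection queries $D_j$ does not depend on the values of $G_j$ on $D_j$. Condition on the past, the coin, the inspection inputs, and $G_j$ outside $D_j$. Liveness is then determined, and in either case $G_j^*$ is uniform on $D_j$. Phases 1–3 have the same outcome as if they used $G_j^*$ throughout. This proves 1.

Every value of $G_j^*$ that these phases read is added to the state, so 2 holds for them. In phase 4 the two computations are independent and identically distributed, given the input. When their outputs differ, the uniform target selects each with probability $1/2$. By symmetry, the recorded computation has the distribution of the first. This proves 2.

The outputs differ with probability $v(\sigma,W)$, and the recorded output is then the target. Otherwise it is independent of the target. This proves 3. □

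**Definition.** Step $j$ *reaches* $(e,W)$ if, for every $i$, a strict majority of its transmitting probes labeled $(e,W,i)$ record their targets as outputs. A window $W\subseteq\{0,1\}^n$ is *$(e,\varepsilon)$-covered* if there is an active step $j$ with the following two properties.

(i) The machine $M_e$ gives the same output with oracles $\sigma_{j-1}\triangleright G_j$ and $A$ on all but $\varepsilon|W|$ elements of $W$.

(ii) Either $j$ is the first active step, or step $j-1$ reaches $(e,W')$ for some window $W'\subseteq\{0,1\}^n$ that precedes $W$.

Let $\bar p_n=\max\{p_m\mid n\le m\le t(n)\}$. Let $\mathcal U_n(\varepsilon)$ be the event that, for all $e\le n$ and $i\le V(n)$, at most $\bar p_n i+3V(n)/n$ of the first $i$ windows of length $n$ fail to be $(e,\varepsilon)$-covered.

**Lemma 3.4.** *In the real experiment, $\mathcal U_n(4/n)$ has probability $1-O(n^{-2})$.*

***Proof:*** We first prove this bound for $\mathcal U_n(2/n)$ in the ideal experiment. Fix $e\le n$, and write $V=V(n)$ and $\eta=n^{-5}$.

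Let $j(W)$ be the first active step $j$ with $v(\sigma_j^-,W)\le\eta$. It exists because the fill in the last active step leaves no query of $M_e$ on $W$ undetermined. We show that each of three claims fails with probability $O(n^{-3})$.

*Claim 1. For every $W$, every active step $j<j(W)$ reaches $(e,W)$.*

Let $\|\cdot\|$ be the $L^2$ norm for the uniform distribution on $W$. Fix an active step $j$, in stage $m$. By Lemma 3.3(2), the states in phases 3 and 4 are distributed as those in the first $r+1$ of $Q(m)$ waiting rounds, with $r$ independent and uniform. The increments of $f_\sigma$ over these $Q(m)$ rounds are orthogonal, and their expected squared norms sum to at most 1. Hence

$$\mathrm E\,\|f_{\sigma_j}-f_{\sigma_j^-}\|^2\le 1/Q(n).$$

By Doob's inequality, $\|f_\sigma-f_{\sigma_j^-}\|\le\eta/4$ throughout phase 4, except with probability $16/(\eta^2Q(n))$. Since $|v(\sigma,W)-v(\sigma',W)|\le2\|f_\sigma-f_{\sigma'}\|$, this keeps $v(\sigma,W)$ above $\eta/2$ throughout phase 4 whenever $j<j(W)$.

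While $v(\sigma,W)>\eta/2$, each probe for $(e,W)$ meets its target with conditional probability at least $1/2+\eta/4$. By the Azuma–Hoeffding inequality, the probability that this condition holds at all probes labeled $(e,W,i)$ but their majority fails is at most

$$\exp(-m^{12}\eta^2/8)\le\exp(-n^2/8).$$

There are $2^{O(\ell^7)}$ triples $(j,W,i)$, whereas $Q(n)=2^{\ell^8}$. The claim follows.

Call $W$ *inaccurate* if, for $j=j(W)$, the outputs of $M_e$ with oracles $\sigma_{j-1}\triangleright G_j^*$ and $A$ differ on more than $|W|/n$ elements of $W$.

*Claim 2. At most $V/n$ windows are inaccurate.*

The history through phase 3 of step $j$ determines whether $j=j(W)$. The unread values of $G_j^*$ are never used again. Given this history, the two oracles are therefore independent uniform extensions of $\sigma_j^-$. When $j=j(W)$, their expected fraction of disagreement on $W$ is at most $\eta$. Two applications of Markov's inequality bound the failure probability of the claim by $\eta n^2=n^{-3}$.

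Let $\tau_j(W)$ be the fraction of inputs in $W$ on which $M_e$, with oracle $\sigma_{j-1}\triangleright G_j^*$, queries $D_j$. Call $W$ *exposed* if, for $j=j(W)$, the block $D_j$ is unmarked and $\tau_j(W)>1/n$.

*Claim 3. For every $i$, at most $\bar p_ni+V/n$ of the first $i$ windows are exposed and have $c_{j(W)}=1$.*

Let $\tau_j$ be the average of $\tau_j(W)$ over all windows of length $n$. The probability that $\tau_j>n^{-4}$ but $D_j$ is unmarked is at most $(1-n^{-4})^{n^5}\le \exp(-n)$. By (3.1) we may assume that this never happens. For each $j$, at most $V/n^3$ exposed windows then have $j(W)=j$.

Condition on all the data of Lemma 3.3(1) except the coins. Let $w_j$ count the exposed windows among the first $i$ that have $j(W)=j$. These numbers are now fixed, with

$$\sum_j w_j\le i,\qquad\sum_jw_j^2\le V^2/n^3.$$

Hoeffding's inequality gives $\sum_jc_jw_j\le\bar p_ni+V/n$ except with probability $\exp(-2n)$. A union bound over $i$ proves the claim.

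Now assume all three claims. Call $W$ *leading* if $j(W)>j(W')$ for every earlier window $W'$. By (3.1), at most $V/n$ windows are leading. Let $W$ be a window that is not leading, not inaccurate, and not counted in Claim 3. We check that $j=j(W)$ makes it $(e,2/n)$-covered.

Some earlier $W'$ has $j(W')\ge j$, so Claim 1 gives (ii). If $D_j$ is not live, then $G_j=G_j^*$. If it is live, then these functions differ only on $D_j$, and $\tau_j(W)\le1/n$. In either case (i) follows. A union bound over $e$ gives the desired ideal probability.

Finally, consider the test that estimates each disagreement fraction in (i) from $n^3$ samples, and then checks $\mathcal U_n(3/n)$ using the estimates. Except with probability $2^{-\Omega(n)}$, all estimates are within $1/n$ of the truth. In that case $\mathcal U_n(2/n)$ implies acceptance, and acceptance implies $\mathcal U_n(4/n)$. Lemma 3.2 completes the proof. □

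We next exhibit unpredictable languages in the degree of $A$. For $k\ge2$, define $B_k(0^{|z|}1z)=A(z)$, and for all other $x$ define

$$B_k(x)=A(x0^{|x|^k-|x|}).$$

Then $B_k\in\deg_{\mathrm T}(A)$. Let $\pi_i^m$ be the predictor that runs the $i$th Turing machine for $2^{\sqrt m}$ steps and predicts uniformly if it obtains no valid prediction.

Let $\mathcal R_m$ be the following event. Whenever $i\le m$, $k\ge2$, $m=n^k$, $n\ge\ell(m)^9$, and $h\le2^n$, the loss of $\pi_i^m$ along $B_k$ on the first $h$ strings of length $n$ is at least

$$p_mh-3\cdot2^n/m.$$

**Lemma 3.5.** *For any keys before stage $m$, and uniformly random keys in stage $m$, the event $\mathcal R_m$ has probability $1-O(m^{-2})$.*

***Proof:*** Write $J=J(m)$, and consider the ideal experiment that begins at stage $m$. Each oracle $\sigma_{j-1}\triangleright G_j^*$ is distributed as a uniform extension of the state at the start of that stage. A computation queries at most $t(m)$ blocks, and each step makes at most $m^7$ inspections. The expected number of marked blocks in stage $m$ is therefore at most $m^7t(m)\le J/m^3$.

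By the Markov and Hoeffding inequalities, the following holds with probability $1-O(m^{-2})$: for every $a\le J$, at least $p_ma-2J/m$ of the first $a$ blocks are live. By Lemma 3.2, the same is true in the real experiment.

Now work in the real experiment. Fix $i,n,k$ and a step $j$ of stage $m$. The strings $x\in\{0,1\}^n$ with $x0^{m-n}\in D_j$ form an interval $I_j$ of size $2^n/J$. Condition on the keys before step $j$ and on $\kappa_j$. These determine whether $D_j$ is live, and they determine all bits of $B_k$ before $I_j$.

If $D_j$ is live, then the bits of $B_k$ on $I_j$ are also determined, except for some number $q_j$ of them that are values of $F(K_j,\cdot)$ at distinct points. The probabilities that $\pi_i^m$ assigns to the $2^{q_j}$ possibilities sum to at most 1. With a truly random function, its loss on $I_j$ would thus be below $q_j-m$ with probability at most $2^{-m}$.

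Since $n\le\sqrt m$, this event is decided by a circuit of size $2^{O(\sqrt m)}$. Its real probability is therefore at most $2^{1-m}$. We may assume that it occurs for no choice of $i,n,k,j$.

By Observation 3.1, the live intervals contain at most $2^{O(\ell(m)^8)}+2^{n/2}$ predetermined bits in all. Losses are nonnegative, so the loss on the first $h$ strings is at least

$$p_mh-\frac{2\cdot2^n}{m}-\frac{2^n}{J}-2^{O(\ell(m)^8)}-2^{n/2}-mJ.$$

This proves the lemma, because $n\ge\ell(m)^9$. □

**Lemma 3.6.** *The keys can be chosen so that those of stage $m$ are computable in time $2^{m^{O(1)}}$, and so that $\mathcal U_n(4/n)$ and $\mathcal R_n$ hold for all but finitely many $n$.*

***Proof:*** Let $X_n$ be the event that one of these two conditions fails. It depends only on the keys through stage $t(n)$, and it is decidable from them in time $2^{O(n)}$. Let $P_m(n)$ be its conditional probability given the keys through stage $m$. Lemmas 3.4 and 3.5 give $P_{n-1}(n)=O(n^{-2})$. Put

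$$\Psi_m=\sum_{m_0\le n\le m}P_m(n).$$

Suppose that the keys before stage $m$ have been chosen. Each key $Z$ of strength $m^2$ gives a candidate for all keys of stage $m$, read from $F(Z,\cdot)$. For $n\le m$, the security of $F$ shows that the average of $P_m(n)$ over these candidates is within $2^{-m^2}$ of $P_{m-1}(n)$.

For each candidate we can also compute $P_m(n)$ to within $2^{-m^2}$. To do so, average over all $Z'$ of strength $m^2$, reading the later keys from $F(Z',\cdot)$. Choose the candidate that minimizes the resulting estimate of $\Psi_m$. This takes time $2^{m^{O(1)}}$ and gives

$$\Psi_m\le\Psi_{m-1}+P_{m-1}(m)+3m2^{-m^2}.$$

Hence $\Psi_m$ is bounded. Each $X_n$ that occurs contributes 1 to $\Psi_m$ for all $m\ge t(n)$, so only finitely many occur. □

Fix these keys. Then $A\in\mathrm{EXP}$.

**Lemma 3.7.** *There is a predictor $\pi\in\mathrm p_2$ such that, for every $B\in\mathrm P^A$, its loss along $B$ on the first $h$ strings of length $n$ is at most $\bar p_nh+o(2^n)$, uniformly in $h$.*

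***Proof:*** Before reading a window $W$ of length $n$, the predictor makes a list of guesses for its contents. It tries every $e\le n$, active step $j$, earlier window $W'$ of length $n$, and pair of values for $\kappa_{j-1},\kappa_j$.

If $j$ is the first active step, it computes the earlier keys by Lemma 3.6. Otherwise it uses $\kappa_{j-1}$ to find the inputs $x$ and pad bits $z$ of the transmitting probes labeled $(e,W',i)$ in step $j-1$. It has already read the bits $B(x)$. It takes the majority of the values $B(x)\oplus z$ as $\mu_{j-1}[i]$. This message and $\kappa_{j-1}$ supply all keys through step $j-1$.

In either case it simulates $\sigma_{j-1}$, obtains $G_j$ from $\kappa_j$, and lists the outputs of $M_e$ on $W$ with oracle $\sigma_{j-1}\triangleright G_j$. The list has $2^{\ell(n)^{O(1)}}$ entries and is computed in time $2^{n^{O(1)}}$. On $W$ the predictor uses the equal mixture of the uniform distribution and the $(4/n)$-noisy distribution of this list. (At the finitely many small lengths it predicts uniformly.)

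Suppose that $B$ agrees with $M_e^A$ on long inputs. Recorded computations agree with $A$, so the decoding is correct whenever $\kappa_{j-1}$ is guessed correctly and step $j-1$ reaches $(e,W')$. By (2.1), the loss on an $(e,4/n)$-covered window is therefore $o(|W|)$. The loss on any window, or on an initial part of one, is at most its length plus 1. The lemma now follows from $\mathcal U_n(4/n)$. □

We now have our main theorem.

**Theorem 3.8.** *Assume that subexponentially hard one-way functions exist. For all $\Delta^0_2$ reals $0\le\alpha\le\beta\le1$ there is a language $A\in\mathrm{EXP}$ such that*

$$\dim(\deg_{\mathrm T}(A)\mid\mathrm{EXP})=\dim(\mathrm P^A\mid\mathrm{EXP})=\alpha$$

*and*

$$\mathrm{Dim}(\deg_{\mathrm T}(A)\mid\mathrm{EXP})=\mathrm{Dim}(\mathrm P^A\mid\mathrm{EXP})=\beta.$$

***Proof:*** Consider a prefix of length $N$ that ends among the strings of length $n$. Strings shorter than $n/2$ make up a vanishing fraction of it. Summing Lemma 3.7 over lengths gives, for every $B\in\mathrm P^A$,

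$$L_\pi(B\upharpoonright N)/N\le\max\{p_m\mid n/2\le m\le t(n)\}+o(1).$$

Conversely, let $\rho\in\mathrm p_2$ be any predictor. For suitable $i$ and $k$, it agrees with $\pi_i^{n^k}$ on strings of length $n$ for all large $n$. The events $\mathcal R_{n^k}$ then give

$$L_\rho(B_k\upharpoonright N)/N\ge\min\{p_m\mid n/2\le m\le t(n)\}-o(1).$$

We have $\liminf p_m=\alpha$ and $\limsup p_m=\beta$. Moreover, each sufficiently late interval on which $\log^*$ is constant contains an interval $[n/2,t(n)]$. Both right-hand sides thus have limit inferior $\alpha$ and limit superior $\beta$. Since $B_k\in\deg_{\mathrm T}(A)\subseteq\mathrm P^A\subseteq\mathrm{EXP}$, Lemma 2.1 finishes the proof. □

Two ingredients of this proof have earlier sources. Transmitting a padded bit by choosing between two samples is adapted from the steganography of Hopper, Langford, and von Ahn [13]. Finding frequently asked queries by sampling computations goes back to Impagliazzo and Rudich [15]. One-way functions have been used to give lower bounds on time-bounded measure and dimension in [21, 20]. Here they also provide the upper bound, for all reductions at once.

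## 6 pointers

*(The remaining two theorems are independent of section 3 and of each other.)*

## 4 Dimension and Nondeterminism in Relativized Exponential Time

Relative to a random oracle, NP does not have measure 0 [16], and so it has dimension 1. Relative to an oracle with $\mathrm P=\mathrm{NP}$ [3], it has dimension 0. Buhrman, Fenner, and Fortnow [5] gave an oracle where NP has measure 0 although $\mathrm{D}^{\mathrm P}$ has measure 1 in EXP. We now obtain every intermediate dimension.

Let $\varphi(u)=\mathcal H(e^{-u})$ for $u\in[0,\infty]$. This continuous function increases from 0 to 1 on $[0,\ln2]$ and then decreases to 0. For an integer $r\ge1$ and a real $\Lambda\ge1$, define

$$\mathrm{val}(r,\Lambda)=\sup_{d\ge1}\ \sup_{u_1,\ldots,u_d}\ \min_{0\le i<r}\ \frac1d\sum_{j=1}^d\varphi(\Lambda^iu_j).$$

By continuity, it does not matter whether the $u_j$ range over $[0,\infty]$ or over the positive rationals.

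**Lemma 4.1.** *Every $\alpha\in(0,1]$ equals $\mathrm{val}(r,\Lambda)$ for some $r$ and $\Lambda$.*

***Proof:*** Fix $r>1/\alpha$. As a function of $\ln u$, $\varphi$ is uniformly continuous and tends to 0 at both ends. Hence $\mathrm{val}(r,\Lambda)$ is continuous in $\Lambda$. Also, $\sum_{i<r}\varphi(\Lambda^iu)\le1+o(1)$ as $\Lambda\to\infty$, uniformly in $u$, so $\mathrm{val}(r,\Lambda)\le1/r+o(1)$. Since $\mathrm{val}(r,1)=1$, the intermediate value theorem applies. □

The next lemma rests on a standard inequality from reliability and percolation theory (see [9]), whose short proof we include.

**Lemma 4.2.** *Let each element $z$ of a finite set be absent with probability $e^{-\lambda a_z}$, independently, where $a_z>0$. Let $h(\lambda)$ be the probability that a given increasing event fails. Then there is $u\in[0,\infty]$ such that $\mathcal H(h(\Lambda^i))\le\varphi(\Lambda^iu)$ for all $0\le i<r$.*

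***Proof:*** We first show, by induction on the size of the set, that $h(\Lambda\lambda)\le h(\lambda)^\Lambda$. Fix an element that is absent with probability $q$ at parameter $\lambda$. Let $h_0\ge h_1$ be the failure probabilities given its absence and its presence. The induction hypothesis and the convexity of $x^\Lambda$ give

$$h(\Lambda\lambda)\le h_1^\Lambda+(qh_0)^\Lambda-(qh_1)^\Lambda\le\big(h_1+q(h_0-h_1)\big)^\Lambda=h(\lambda)^\Lambda.$$

Thus, if $u_i=-\ln h(\Lambda^i)$, then $u_i/\Lambda^i$ is nondecreasing. It suffices to find $u$ such that each $\Lambda^iu$ lies between $u_i$ and $\ln2$.

If all $u_i>\ln2$, take $u=u_0$. If all $u_i\le\ln2$, take $u=u_{r-1}/\Lambda^{r-1}$. Otherwise let $a$ be the last index with $u_a\le\ln2$, and take

$$u=\max\{u_a/\Lambda^a,\ (\ln2)/\Lambda^{a+1}\}.\qquad\square$$

**Construction.** Fix $\alpha=\mathrm{val}(r,\Lambda)$. Let $n_1$ be large, and let $n_{s+1}=2^{2n_s}$. *Epoch $s$* consists of the lengths in $[n_s,n_{s+1})$. Let $I_s$ be the set of strings with lengths in $[n_s,2n_s]$. List nondeterministic oracle machines $N_s$, with $N_s$ clocked to $n^s$ steps, so that every polynomial-time machine occurs infinitely often.

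The oracle is $O=X\oplus Z$. At the start of epoch $s$, the set $X$ has been fixed below length $n_s$, and we choose a value $\lambda_s\in\{1,\Lambda,\ldots,\Lambda^{r-1}\}$. Each string $z$ whose length is in the epoch then enters $X$ independently with probability

$$1-\exp(-\lambda_s2^{-|z|/2}).$$

We choose $\lambda_s$ to minimize the average of $\mathcal H(P_x)$ over $x\in I_s$, where $P_x$ is the resulting conditional probability that $N_s^O$ accepts $x$.

For each $x\in I_s$ we put into $Z$ the bits of an $s$-bit dyadic rational $q_x\in(0,1)$ within $2^{-s}$ of $P_x$. These are coded at easily computed strings with lengths in $[2^{n_s},n_{s+1})$. On inputs in $I_s$, the machine $N_s$ can reach neither these strings nor the next epoch, so the definition is not circular.

**Lemma 4.3.** *With probability 1, $\dim_{\mathrm p^O}(\mathrm{NP}^O)\le\alpha$.*

***Proof:*** Condition on the earlier epochs, and let $x\in I_s$. Consider the accepting paths of $N_s$ on $x$ whose oracle answers are consistent with each other and with the part already fixed. Let $\mathcal E_x$ be the event that, for some such path, all the new strings that it assumes to be in $X$ are in $X$. This event is increasing, and acceptance implies it.

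Conversely, condition on a particular path being the first to witness $\mathcal E_x$. Once its required strings are present, the rest of this condition is a decreasing event. By Harris's inequality, each new string that the path assumes absent is present with probability at most $\Lambda^r2^{-n_s/2}$. For each possible $\lambda_s$, we therefore have

$$0\le\Pr[\mathcal E_x]-P_x\le(2n_s)^s\Lambda^r2^{-n_s/2}=o(1).$$

Apply Lemma 4.2 to each $\mathcal E_x$. By the definition of val, our choice of $\lambda_s$ makes the average of $\mathcal H(P_x)$ at most $\alpha+o(1)$.

Let $\pi\in\mathrm p^O$ predict 1 with probability $q_x$ on each $x\in I_s$, and predict uniformly elsewhere. Its expected loss on $x$ is at most $\mathcal H(P_x)+O(2^{-s})$. Its total loss before $I_s$ is at most $s2^{n_s}=o(|I_s|)$. Its conditional expected loss per bit on the language of $N_s^O$, through the end of $I_s$, is thus at most $\alpha+o(1)$.

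Fix $0<\varepsilon<1$. By Markov's inequality, for large $s$ this loss per bit is at most $\alpha+\varepsilon$ with conditional probability at least $\varepsilon/3$. The event is decided within epoch $s$. By the conditional Borel–Cantelli lemma, it almost surely occurs infinitely often for each machine. Now apply Lemma 2.1. □

**Lemma 4.4.** *With probability 1, $\dim_{\mathrm p_2^O}(\mathrm{NP}^O)\ge\alpha$.*

***Proof:*** Fix a rational $\varepsilon>0$ and a clocked oracle predictor $\pi$ that takes time at most $2^{n^a}$ on strings of large length $n$, where $a\ge1$. Choose positive rationals $u_1,\ldots,u_d$ that attain $\alpha-\varepsilon$ in the definition of val.

For $x$ of large length $n$, put $m=2n^{a+2}$. Let $Y_x$ consist of the first $\lfloor u_j2^{m/2}\rfloor$ extensions of $x$ of length $m$, where $j$ cycles through $1,\ldots,d$ as $x$ increases. Then

$$B=\{x\mid Y_x\cap X\ne\emptyset\}\in\mathrm{NP}^O.$$

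Condition on $X$ below length $m$. This fixes $B$ below length $n$ and the parameter $\lambda$ used at length $m$. It also fixes all of $Z$ that $\pi$ can reach on strings of length $n$, since reaching the entries of epoch $s$ requires $n_s\le n^a$. The bits $B(x)$ of length $n$ are independent. They are 0 with probabilities $e^{-\lambda u_j}+o(1)$, which are bounded away from 0 and 1.

Let $\nu$ be their joint distribution, and let $w_h$ consist of the first $h$ of them. By Hoeffding's inequality, except with probability $2^{-n}$,

$$\log(1/\nu(w_h))\ge(\alpha-\varepsilon)h-o(2^n)\quad\text{for all }h\le2^n.$$

Let $\tilde\pi$ simulate $\pi$, answering "no" to every query to $X$ of length at least $m$. Under our conditioning, $\tilde\pi$ is a fixed predictor. By Markov's inequality, its loss on $w_h$ is below $\log(1/\nu(w_h))-2n$ with probability at most $2^{-2n}$. Except with probability $2^{-n}$, this happens for no $h$.

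Now condition also on the bits of $B$ at length $n$. The queries made by $\tilde\pi$ along these bits are then fixed, and there are at most $2^{n+n^a}$ of them. Each queried string of length at least $m$ belongs to $X$ with conditional probability $O(2^{-m/2})$. So $\pi$ and $\tilde\pi$ agree along these bits, except with probability $O(2^{-n})$.

By the Borel–Cantelli lemma, almost surely $\liminf_N L_\pi(B\upharpoonright N)/N\ge\alpha-\varepsilon$. There are only countably many pairs $(\pi,\varepsilon)$, so Lemma 2.1 applies. □

**Theorem 4.5.** *For every real $\alpha\in[0,1]$ there is an oracle $O$ such that*

$$\dim(\mathrm{NP}^O\mid\mathrm{EXP}^O)=\dim_{\mathrm p^O}(\mathrm{NP}^O)=\alpha.$$

***Proof:*** For $\alpha>0$, combine Lemmas 4.1, 4.3, and 4.4 with $\mathrm{NP}^O\subseteq\mathrm{EXP}^O$ and $\mathrm p^O\subseteq\mathrm p_2^O$. For $\alpha=0$, use an oracle with $\mathrm P^O=\mathrm{NP}^O$. □

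Dimension less than 1 implies measure 0 [17], so we have the following consequence.

**Corollary 4.6.** *There is an oracle relative to which the dimension hypothesis is true and the measure hypothesis is false.*

## 5 Dimension and Circuit Classes in Exponential Time

We now show that very little nonuniformity is needed to rule out fractional dimension.

**Definition.** A language $B$ is a *parity projection* of $A$ if there are constants $k$ and $C$ with the following property. For every $m\ge1$ there are a string $u$ and strings $y_1,\ldots,y_k$ of equal length, with $|u|+m+|y_1|\le Cm$, such that

$$B(x)=A(uxy_1)\oplus\cdots\oplus A(uxy_k)\quad\text{for all }x\in\{0,1\}^m. \tag{5.1}$$

We use a list-decoding form of Yao's XOR lemma [22]. The argument is that of Impagliazzo's hard-core lemma [14].

**Lemma 5.1.** *For all rationals $\varepsilon,\theta\in(0,1/2)$ there is an integer $k$ with the following property. From the table of a rational-valued function $g:Y^k\to[-1,1]$, one can compute in polynomial time a list of functions $Y\to\{-1,1\}$ such that every $f:Y\to\{-1,1\}$ with*

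$$\mathrm E\,[g(y_1,\ldots,y_k)f(y_1)\cdots f(y_k)]>\varepsilon$$

*differs from some member of the list on at most $\theta|Y|$ points.*

***Proof:*** Choose $k$ with $(1-\theta/2)^k\le\varepsilon/2$, and let $\xi=\varepsilon/k$. Let $\mathcal F$ consist of the functions obtained from $\pm g$ by fixing all but one argument.

Given $h:Y\to[-1,1]$, let $M=(1-fh)/2$, so that $Mf=(f-h)/2$. Suppose that $\mathrm E M\ge\theta/2$. Expanding $f=Mf+(1-M)f$ in one coordinate after another gives

$$\varepsilon<(1-\theta/2)^k+k\max_{\psi\in\mathcal F}\mathrm E[Mf\psi].$$

Some $\psi\in\mathcal F$ therefore has $\mathrm E[(f-h)\psi]>\xi$. Replacing $h$ by $h+\xi\psi$, truncated to $[-1,1]$, decreases $\mathrm E(f-h)^2$ by more than $\xi^2$.

Starting from $h=0$, we thus reach $\mathrm EM<\theta/2$ within $\xi^{-2}$ updates. The sign of $h$ then differs from $f$ on at most $\theta|Y|$ points. List the signs produced by all sequences of at most $\xi^{-2}$ updates. □

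**Theorem 5.2.** *If a class $\mathcal C$ is closed under parity projections, then $\dim(\mathcal C\mid\mathrm E)$ and $\dim(\mathcal C\mid\mathrm{EXP})$ are each 0 or 1.*

***Proof:*** Assume that $\dim(\mathcal C\mid R(\Delta))>\delta>0$. Fix a predictor $\pi\in\Delta$ and a rational $\varepsilon\in(0,1/2)$. It suffices to find $B\in\mathcal C\cap R(\Delta)$ with $\liminf_NL_\pi(B\upharpoonright N)/N\ge1-6\varepsilon$.

Choose a rational $\theta\in(0,1/2)$ with $\mathcal H(\theta)<\delta/4$, and take $k$ from Lemma 5.1. Choose $r$ with $(1-\varepsilon)^r<\delta/4$, and put $C=r+2$.

Divide $\{0,1\}^m$ into $2^{\lfloor m/2\rfloor}$ equal segments. Let $\pi_0$ use, on each segment, the equal mixture of $\pi$ and the uniform distribution.

Given any $A$, define $B$ by recursion, starting with $B(\lambda)=0$. At length $m\ge1$, take the first table of the form (5.1) that maximizes the loss of $\pi_0$ after the earlier bits of $B$. Then $B$ through length $m$ depends only on $A$ through length $Cm$. If $A\in\mathcal C\cap R(\Delta)$, then $B\in\mathcal C\cap R(\Delta)$.

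Call $m$ *bad* if this maximum loss is less than $(1-3\varepsilon)2^m$. On each segment, the loss of $\pi_0$ exceeds neither the segment's length nor the loss of $\pi$ by more than 1. Hence, if $m$ is not bad, $\pi$ loses at least

$$h-3\varepsilon2^m-O(2^{m/2})$$

on the first $h$ strings of length $m$, for every $h$. Summing over lengths, we see that it suffices to choose $A\in\mathcal C\cap R(\Delta)$ with only finitely many bad $m$.

To this end we build a predictor $\rho\in\Delta$ that does not depend on $A$. Let $m\ge C$ and $C(m-1)<n\le Cm$, so that $n\ge(r+1)m$. For $0\le i\le r$, a *cell of depth $i$* is the set of strings of length $n$ with a given prefix of length $im$. We name a cell by this prefix. A cell $u$ of depth less than $r$ has $2^m$ children $ux$.

For such a child, put $Y=\{0,1\}^{n-|ux|}$. For $y\in Y^k$, let $z_x(y)$ be the right-hand side of (5.1), and let

$$g_{ux}(y)=\pi_0(w,0)-\pi_0(w,1),$$

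where $w$ consists of $B$ below length $m$ followed by the bits $z_{x'}(y)$ for $x'<x$. The table of $g_{ux}$ can be computed, within the resource bound, from the part of $A$ that precedes the cell $ux$. Apply Lemma 5.1 to this table, identifying a bit $b$ with $(-1)^b$. Call the cell *easy* if $A$ differs on it from some member of the resulting list in at most a fraction $\theta$ of its positions.

The loss of $\pi_0$ on the bit $z_x(y)$ is

$$1-\log\big(1+g_{ux}(y)(-1)^{z_x(y)}\big)\ \ge\ 1-\frac{g_{ux}(y)(-1)^{z_x(y)}}{\ln2}.$$

If $ux$ is not easy, the last numerator has average at most $\varepsilon$ over $y$. If at most a fraction $\varepsilon$ of the children of $u$ are easy, some $y$ therefore gives total loss at least $(1-2\varepsilon/\ln2)2^m\ge(1-3\varepsilon)2^m$.

Consequently, when $m$ is bad, every cell of depth less than $r$ has more than a fraction $\varepsilon$ of easy children. At most $(1-\varepsilon)^r2^n$ strings of length $n$ then lie in no easy cell.

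Define $\rho$ on cells from the bottom up.

- At depth $r$, it mixes the uniform distribution equally with the $\theta$-noisy distribution of the cell's list.
- At depths $1,\ldots,r-1$, it mixes the successive distributions of the children equally with the $\theta$-noisy distribution of the cell's list.
- At depth 0, it uses the distributions of the children in succession.

At the finitely many remaining lengths it predicts uniformly. The recursion has constant depth, so $\rho\in\Delta$.

Every cell has at least $2^m$ elements, and every list has size $2^{O(n)}$. The mixtures and the choices from lists thus cost $o(2^n)$ in total. The loss at length $n$ is always at most $(1+o(1))2^n$. If $m$ is bad, applying (2.1) to the maximal easy cells improves this to

$$\big(\mathcal H(\theta)+(1-\varepsilon)^r+o(1)\big)2^n\le(\delta/2+o(1))2^n.$$

The strings of length at most $C(m-1)$ form at most a fraction $2^{-C}<\delta/4$ of those of length at most $Cm$. So, for large bad $m$, the loss of $\rho$ per bit of $A$ through length $Cm$ is less than $\delta$.

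By Lemma 2.1, some $A\in\mathcal C\cap R(\Delta)$ has $\liminf_NL_\rho(A\upharpoonright N)/N>\delta$. This $A$ has only finitely many bad $m$. □

**Corollary 5.3.** *Each of the nonuniform classes $\mathrm{AC}^0$, $\mathrm{ACC}^0$, $\mathrm{TC}^0$, $\mathrm{NC}^1$, $\mathrm{P/poly}$, and $\mathrm{SIZE}(2^{o(n)})$ has dimension 0 or 1 in E and in EXP.*

***Proof:*** A circuit for (5.1) is the parity of $k$ restrictions of a circuit for $A$ on at most $Cm$ inputs. □

In particular, suppose that $\mathrm{SIZE}(\alpha2^n/n)$ has dimension less than 1 in E for even one $\alpha>0$. Then $\mathrm{SIZE}(2^{o(n)})$ has dimension 0 in E. Also, for the language $A$ of Theorem 3.8 with $0<\alpha<1$, allowing the reductions $O(n)$ bits of advice raises the dimension of $\mathrm P^A$ in EXP from $\alpha$ to 1.
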